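# Almost toric bases up to nodal tangle

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study when two bases of almost toric fibrations on closed symplectic four-manifolds are connected by nodal slides and nodal trades. On a rational surface any two bases are connected. This answers two questions of Schmitz and extends Symington's conjecture from toric to almost toric fibrations. On ruled surfaces over the torus uniqueness fails, and the homology classes of the boundary tori form a complete invariant. Using the recent solution of Donaldson's conjecture on hypersymplectic triples, we also show that nodal integral affine spheres are classified by their periods.

# 1 Introduction

An almost toric fibration $\pi:X\to B$, in the sense of Symington [Sym03], describes a symplectic four-manifold by an integral affine surface with nodes. Many surfaces describe the same manifold, since one can trade a corner of $B$ for a node, or slide a node along its eigenline, without changing $X$. Applications such as Vianna's monotone tori [Via17] rest on this freedom. Following Schmitz [Sch25], we call a finite sequence of slides, trades and inverse trades a **nodal tangle**. We ask when two given bases are connected by one.

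Leung and Symington [LS10] listed the bases that occur for closed $X$:

- a disc, if $X$ is rational;
- an annulus or a Möbius band, if $X$ is a possibly blown up ruled surface over the torus;
- a sphere or a projective plane, if $X$ is a K3 or an Enriques surface;
- a torus or a Klein bottle, which have no nodes and admit no moves.

We settle every case except the projective plane, which remains open.

In Section 2 we analyse slides near a single point. In Section 3 we use this to bring every base with boundary into a *canonical form*. In Section 4 we deduce the results of Sections 1.1 and 1.2. Section 5 treats spheres by a different method.

## 1.1 Rational surfaces

Symington conjectured that two toric fibrations of a symplectic four-manifold are joined by a path of almost toric fibrations [Sym03, Conjecture 6.8]. Li, Min and Ning [LMN22] verified this for small blow-ups and for an open set of symplectic classes. Schmitz [Sch25, Theorem A] connected any two moment polygons of a closed toric four-manifold by a nodal tangle. He asked whether the same holds for all almost toric bases of a toric manifold, and more generally of a rational surface [Sch25, Questions 5.3 and 5.4]. Both answers are positive.

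**Theorem A** (Theorem 4.2)**.** *Let $\pi_i:X\to B_i$, $i\in\{0,1\}$, be almost toric fibrations of a closed symplectic rational surface. Then $B_0$ and $B_1$ are connected by a nodal tangle. In particular, a path of almost toric fibrations of $X$ leads from $\pi_0$ to a fibration with base $B_1$.*

A rational surface admits an almost toric fibration exactly if $c_1\cdot[\omega]>0$ [LMN23]. So nodal integral affine discs up to nodal tangle correspond bijectively to such surfaces up to symplectomorphism.

The notions of height function, parked node and hat come from [Sch25], as does the comparison with reduced vectors. There the height function is read off a polygon, using the tropical wave fronts of [MS23]. A general base has no polygon to start from. We instead move its boundary inwards and push the nodes ahead of it. The main point is that every collision of nodes can be resolved so that an integer complexity drops. This is a tropical analogue of the minimal model program. For two nodes the resolution is Mori's algorithm for flips [HTU17], whose almost toric meaning was found by Evans and Urzúa [EU21]. When the front shrinks to a point, we use the classification of polygons in [KNP17].

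## 1.2 Ruled surfaces

Question 5.5 of [Sch25] asks whether Theorem A holds for every closed almost toric four-manifold. It does not. Both annuli and Möbius bands occur for $T^2\times S^2$ [LS10], and even homeomorphic bases can be inequivalent (Example 4.4). For bases with boundary we find the exact obstruction.

**Theorem B** (Theorem 4.3)**.** *Let $\pi_i:X\to B_i$ be almost toric fibrations of a closed symplectic four-manifold with $\partial B_i\neq\emptyset$. Then $B_0$ and $B_1$ are connected by a nodal tangle if and only if some symplectomorphism of $X$ carries the homology classes of the connected components of $\pi_0^{-1}(\partial B_0)$ to those of $\pi_1^{-1}(\partial B_1)$. This is automatic if both boundaries are connected.*

## 1.3 Spheres

Let $\pi:X\to B$ be an almost toric fibration over a sphere, with fibre class $f$. The **period** of $B$ is the lattice $f^\perp/f$, of signature $(2,18)$, together with the class of $\omega$ in $(f^\perp/f)\otimes\mathbb R$.

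**Theorem C** (Theorem 5.7)**.** *Two nodal integral affine spheres are connected by a nodal tangle if and only if their periods are isometric.*

Nodal slides on spheres are the "moving worms" of [KS06]. For rational periods, Theorem C is an affine counterpart of the classification of type III degenerations by Friedman and Scattone [FS86]. Our proof covers all real periods. It relies on the recent preprint [OAI26], through the statement quoted as Theorem 5.1. Theorems A and B do not use that preprint.

# 2 Nodal slides near a point

## 2.1 Conventions

A **base** is a compact connected nodal integral affine surface [Sch25, Definition 2.10]. We treat and count a node of multiplicity $k$ as $k$ simple nodes in one place. Nodes on a common eigenline may merge, split and pass each other. Two bases are **equivalent** if, up to isomorphism, a nodal tangle connects them. Isomorphisms may reverse orientation. We normalise so that the affine length of $\partial B$ is the symplectic area of its preimage, and the affine area of $B$ is $\frac12\int\omega^2$.

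We use three standard facts.

- **(F1)** A base with non-empty boundary determines its total space, up to a symplectomorphism that is fibred away from the nodes [Sym03, §5; Eva23, Theorem 8.5].
- **(F2)** A nodal tangle lifts to a path of almost toric fibrations of a fixed symplectic manifold [Sym03, §6; Sch25, Theorem 2.30].
- **(F3)** Remove a triangle of affine base and height $\alpha$ standing on $\partial B$, glue its two other sides, and put a node at its apex. This blows up the total space with size $\alpha$ [Sym03, §5.4; Eva23, §9.1].

Let $v\in\mathbb Z^2$ be primitive and $\nu=\det(v,\cdot)$. A continuous function that is affine on each side of $\mathbb Rv$ has the form $\lambda-b\max(\nu,0)$ with $\lambda$ affine. We call $b$ its **bend**. The function is concave exactly if $b\geq0$.

When a simple node slides in direction $v$ over a segment of this line, the affine structure changes only along the segment. There, affine charts are composed with the half-shear
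$$h_v(z)=z-\max(\nu(z),0)\,v .$$
Replacing $\nu$ by $-\nu$ changes $h_v$ by a linear map, so we may choose on which side the chart stays fixed. We obtain the **slide rule**: *the bend of a function $G$ along the segment changes from $b$ to $b-\partial_vG$.*

## 2.2 Stars

**Definition 2.1.** A **star** centred at a regular point $o$ consists of a nodal chart sending $o$ to $0$, whose cuts all run radially outwards from nodes, and a function $G=\min_{\lambda\in N}\lambda$ in this chart. Here $N$ is a convex lattice polygon of covectors, possibly degenerate, which contains $0$ and whose non-zero vertices are primitive. For each primitive $u$ with $G(u)<0$, we require the bend of $G$ along $\mathbb R_{>0}u$, read in the chart, to be $k|G(u)|$, where $k$ is the number of nodes on this ray.

By the slide rule, the requirement says that $G$ is an affine function on the base beyond these nodes. We call them **incoming**, with **direction** $v=-u$ and **weight** $p=|G(u)|$. The rays of incoming nodes correspond to the edges of $N$ that do not contain $0$. The edge with outer normal $v$ lies on the line $\lambda(v)=p$ and has lattice length $kp$.

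A **mutation** slides one incoming node through $o$ onto the ray $\mathbb R_{>0}v$ and composes the chart with $h_v$. It replaces $G$ by $G'=G\circ h_v^{-1}$. The bend along $-v$ drops by $p$, and the bend along $v$ rises by $|G(v)|$. So $G'$ is concave and we again have a star. The moved node is incoming of weight $|G(v)|$ if $G(v)<0$. The other incoming nodes keep their weights.

**Lemma 2.2.** *Let $N$ be two-dimensional. Suppose that $0$ is a vertex of $N$, or that $0$ is interior to an edge and $N$ is not a triangle. Then some incoming node, of direction $v$ and weight $p$, satisfies $\lambda(v)>-p$ for all $\lambda\in N$.*

*Proof.* Let $\Phi$ be the smallest face of $N$ containing $0$. Choose a vector $\xi$ with $\lambda(\xi)\geq0$ on $N$ and equality exactly on $\Phi$. Let $\lambda_*$ be a vertex maximising $\lambda(\xi)$, and let the two edges at $\lambda_*$ be $\lambda(v)=p$ and $\lambda(v')=p'$, with outer normals $v,v'$. Then $\xi=cv+c'v'$ with $c,c'\geq0$, and we may assume $cp\geq c'p'$. Since $cp+c'p'=\lambda_*(\xi)>0$, we have $c,p>0$. For $\lambda\in N$,
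$$c\lambda(v)=\lambda(\xi)-c'\lambda(v')\geq-c'p'\geq-cp .$$
Equality forces $cp=c'p'$, and forces $\lambda$ to be a non-zero point of $\Phi$ on the edge with normal $v'$. This is impossible if $\Phi=\{0\}$. Otherwise, since $cp=c'p'$, the same argument applies to $v'$. If both $v$ and $v'$ fail, both edges at $\lambda_*$ meet $\Phi$, and $N$ is a triangle. □

**Lemma 2.3.** *Let $N$ be two-dimensional with $0$ as a vertex, and let all nodes be incoming, with total weight $S$. After finitely many mutations, $G=\min(0,\lambda)$ with $\lambda$ primitive. The nodes then lie on rays with primitive generators $u_i$ such that*
$$\lambda(u_i)\geq0,\qquad\sum_i\lambda(u_i)\leq S .$$
*The last inequality is strict unless the original $N$ is a triangle.*

*Proof.* Let $\hat G$ be the minimum of the non-zero vertices of $N$. Give every node, incoming or not, the weight $|\hat G(u)|$, where $u$ generates its ray. Outside the cone $W=\{G=0\}$ we have $\hat G=G$. On $W$ we have $\hat G=\min(\lambda_0,\lambda_1)$, where $\lambda_0,\lambda_1$ are the vertices adjacent to $0$.

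Mutate the node given by Lemma 2.2, and write $h=h_v$. The cone $h(W)$ has interior points. So either the new polygon is a segment $[0,\lambda]$, or it again has the form in the statement. We claim that
$$|\hat G'\circ h|\leq|\hat G| .$$
Outside $W$ the two sides agree. Let $\lambda_i'$ be the vertex of the new polygon for which $\lambda_i'\circ h=\lambda_i$ just outside the corresponding side of $W$. If $v\notin W$, then $h$ is linear near $W\setminus\{0\}$, so $\lambda_i'\circ h=\lambda_i$ on $W$. If $v\in W$, then $\lambda_i'(v)\geq0$. Hence $\lambda_i'\circ h$ is concave, and since it agrees with $\lambda_i$ on an open set, it is at most $\lambda_i$. In both cases $0\leq\hat G'\circ h\leq\hat G$ on $W$, which proves the claim.

So no other node gains weight, and the moved node has weight at most $|\hat G(v)|$. By Lemma 2.2, $-p<\hat G(v)\leq p$. Equality on the right means that all non-zero vertices lie on one edge, so $N$ is a triangle. In that case the moved node is no longer incoming.

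Thus the total weight never rises, and it drops if $N$ is not a triangle. When it stays constant, the number of incoming nodes drops. The process therefore ends, at a segment $[0,\lambda]$. □

Now let $0$ be interior to an edge of $N$. We can choose coordinates $(x,y)$ in which this edge has vertices $\pm y$ and $\{G=0\}$ is the ray $\{y=0,\ x\geq0\}$. We call this ray the **ridge**. A **standard end** is a star with function
$$G_a=\min(y,-y,x+ay),\qquad a\in\mathbb Z .$$

**Lemma 2.4.** *Mutations turn such a star into a standard end, possibly with nodes on the ridge. Slides near $o$ change $G_a$ into $G_{a\pm2}$, and into $G_{a\pm1}$ if there is a node on the ridge. These last changes preserve the chart and the nodes along the ridge.*

*Proof.* By Lemma 2.2 we can lower the total weight of the incoming nodes unless $N$ is a triangle, with vertices $\pm y$ and $bx+ay$, $b\geq1$. Let its two edges through $bx+ay$ carry $k_\pm$ nodes of weight $p_\pm$. Computing their lengths and determinants gives
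$$k_\pm p_\pm=\gcd(b,a\pm1),\qquad k_\pm p_\pm^2=b .$$
So $b$ divides $(a+1)^2$ and $(a-1)^2$, and hence $b\mid4$. If $b=1$ we are done.

Otherwise $a$ is odd, and after a shear and a reflection $a=1$. There are then $b$ nodes of direction $(0,1)$ and weight $1$. Mutating $r$ of them, with the chart fixed on $x\geq0$, gives
$$\min(y,-y,bx+y)\ \longmapsto\ \min\big(y,-y,(b-r)x+y,\;rx-y\big).\tag{1}$$
The total weight is unchanged. For $r=b/2$ the polygon is a rectangle, so the weight can be lowered again. The first claim follows by induction.

For $b=r=1$, formula (1) changes $G_1$ into $G_{-1}$. If there is a node on the ridge, slide it through $o$, mutate the node of direction $(0,1)$, and slide the first node back. Keep the chart fixed on $y\geq0$ in the first and last step, and on $x\geq0$ in the second. This gives
$$G_0\longmapsto\min(y,-y,x,x+y)\longmapsto\min(y,-y,x,x-y)\longmapsto G_{-1}.$$
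Conjugating by shears and reversing the moves proves the second claim. □

If $0$ is interior to $N$, then $N$ is a Fano polygon with only T-singularities. Our mutations are then those of [KNP17, §2], and the following is their classification.

**Theorem 2.5** ([KNP17, Theorem 1.2])**.** *Up to mutation and $\mathrm{GL}_2(\mathbb Z)$ there are exactly ten such polygons. They correspond to the ten families of del Pezzo surfaces, the number of nodes being the Euler number. The two classes with four nodes are represented by the polygons spanned by the fans of $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_1$.*

# 3 A canonical form for bases with boundary

## 3.1 Moving the boundary inwards

We call a function **affine** near a node if it is continuous there and integral affine on a punctured neighbourhood. If its differential is non-zero, the eigenline of the node lies in a level set.

**Definition 3.1.** Let $B$ be a base with non-empty boundary and no corners. A **collar** of height $t>0$ is a continuous function $\mathcal F:B\to[0,t]$ with $\mathcal F^{-1}(0)=\partial B$ and the following properties.

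1. On $\{\mathcal F<t\}$ it is affine with primitive differential.
2. The set $P=\mathcal F^{-1}(t)$ is a connected surface.
3. Each point of $\partial P$ is the centre of a chart in which $\mathcal F=t+\min(0,\lambda)$ with $\lambda$ primitive. At a regular point the chart is affine. At a node it has one cut, along an eigenray $\mathbb R_{>0}v$ with $v$ primitive and $\lambda(v)>0$.

Nodes outside $P$ are **parked**. Nodes on $\partial P$ are **active**, of weight $\lambda(v)$. The others are **passive**. The **complexity** of the collar is the pair consisting of the number of passive nodes and the total weight of the active nodes, ordered lexicographically.

**Definition 3.2.** A **canonical form** is a base $B$ with a continuous **height function** $\mathcal F:B\to[0,M]$, satisfying $\mathcal F^{-1}(0)=\partial B$ and the following conditions.

1. The **ridge** $R=\mathcal F^{-1}(M)$ is a point, a straight segment or a closed straight line.
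2. If $R$ is a point, then $\mathcal F-M$ is near $R$ the function of a star with $0$ interior to $N$. At an endpoint of a segment it is a standard end. Near any other point of $R$, which may be a node, $\mathcal F=M-|y|$ for an affine function $y$ with primitive differential.
3. Outside $R$ and the segments joining the incoming nodes of these stars to $R$, the function $\mathcal F$ is affine with primitive differential.

The nodes that are neither incoming nor on $R$ are again called **parked**.

**Theorem 3.3.** *Every base with non-empty boundary is equivalent to a canonical form.*

*Proof.* After trading all corners, the affine distance to the boundary gives a collar of small height. Among all collars on all equivalent bases choose one of minimal complexity. Let $t_0$ be its height and $P$ its top level set.

**The moving front.** Suppose that $k$ active nodes of weight $p$ sit at a point of $\partial P$. By the slide rule, the function $\lambda$ of Definition 3.1 has bend $kp$ along their eigenray. So if we draw their cut outside $P$, then $P$ has the convex corner $\{\lambda\geq0,\ \lambda-kp\nu\geq0\}$ there. Elsewhere $\partial P$ consists of rational straight sides, which may be closed.

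Move every side inwards at unit speed, replacing $\lambda\geq0$ by $\lambda\geq t-t_0$. This gives surfaces $P_t\subset P$. Each corner moves along an eigenray, which we call its **track**. Continue as long as $P_t$ is an embedded surface with the same sides and corners and with no node on its boundary. This condition is open, so it holds on a maximal interval $(t_0,T)$. The length of $\partial P_t$ is a positive affine function of $t$ whose integral is at most the area of $B$. Hence $T<\infty$.

Let $\mathcal F_t$ extend the collar by the value $s$ on $\partial P_s$ for $s\leq t$, and by $t$ on $P_t$. Sliding the active nodes along their tracks to $\partial P_t$ removes the bends along the tracks. It makes $\mathcal F_t$ a collar of the same complexity. We call this *advancing to $t$*.

**The limit.** As $t\to T$ the functions $\mathcal F_t$ converge uniformly to a function $\mathcal F$. Its top level set $P_T=\bigcap P_t$ is non-empty, compact and connected, and contains all passive nodes.

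Each $\mathcal F_t$ is locally concave at the regular points of the interior of $P$. So $\mathcal F$ is concave on every convex affine chart there, and hence locally Lipschitz. On a dense open set it is locally affine, with differential primitive or zero. Near a regular point $o\in P_T$ only finitely many differentials can therefore occur, and
$$\mathcal F=T+G,\qquad G=\min_{\lambda\in N}\lambda,$$
with $N$ as in Definition 2.1. The rays in $\{G<0\}$ along which $G$ bends are the final parts of tracks. Once the corresponding active nodes have been slid close to $o$, they form a star with function $G$ in which all nodes are incoming.

**Passive nodes.** We claim that $P_T$ contains the eigenline of each passive node near that node. Along an eigenray $\mathcal F$ is concave and takes its maximum at the node. If it is not constant near the node, it is strictly decreasing. Choose a nearby point $z$ of the ray such that either $z$ lies on no track, or the ray runs along a track near $z$. Advance to $t=\mathcal F(z)$, and then slide the passive node within $P_t$ to $z$. It becomes active, merging with other active nodes if $z$ is a corner. This lowers the complexity, a contradiction.

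Let $y=0$ be the eigenline of a passive node, with $dy$ primitive. Near a regular point of this line close to the node, $G$ is concave, homogeneous and zero on the line. So there
$$\mathcal F=T-c_\pm|y|\quad\text{on }\{\pm y\geq0\},\qquad c_\pm\in\{0,1\}.$$
Each of the two half-discs at the node is a convex chart on which $\mathcal F$ is concave. Hence $c_\pm$ take the same values on both sides of the node, and the formula holds in a neighbourhood of the node.

We now know $\mathcal F$ near every point of $P_T$. By compactness, each track ends at the centre of one of finitely many stars. Locally $P_T$ is a plane, a half-plane or a convex corner, or else a line, a ray or a point. By connectedness, either only the first three models occur or only the last three.

**The set $P_T$ has no interior.** Suppose that the first three models occur. If no passive node lay on $\partial P_T$ and $N$ were a triangle at every corner, then $P_T$ would have the same sides and corners as $P_t$, and the front could be continued. So one of these two conditions fails.

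Apply Lemma 2.3 at every corner. Afterwards $\mathcal F$ is affine on $\{\mathcal F<T\}$. Near each point of $\partial P_T$ it equals $T+\min(0,\lambda)$ with $\lambda$ affine. So $\mathcal F$ extends to a collar of height $T+\delta$ for small $\delta>0$, and all nodes on $\partial P_T$ become parked.

Slide the remaining nodes of the stars back along their rays to the level $T+\delta$. They become active, with weights $\lambda(u_i)$. No passive node has been created. Either a passive node has been parked, or the total weight has dropped by Lemma 2.3. This contradicts minimality.

So $P_T$ is a point, a straight segment or a closed straight line. Put $M=T$, and in the case of a segment apply Lemma 2.4 at both ends. □

## 3.2 Hats and parked nodes

In a canonical form, choose $\varepsilon>0$ so that all parked nodes lie below height $M-\varepsilon$, and slide the incoming nodes above this height. The **hat** is $\{\mathcal F\geq M-\varepsilon\}$. For small $\varepsilon$ it is a regular neighbourhood of $R$. Since $\mathcal F$ has no critical points below the hat, the rest of $B$ is a union of annuli. So $B$ is a disc if $R$ is a point or a segment, an annulus if $R$ is a two-sided circle, and a Möbius band if $R$ is a one-sided circle.

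**Lemma 3.4.** *Let $A$ be a nodal annulus with an affine function $\mathcal F$ of primitive differential whose level sets are circles. Let $g(t)$ be the affine length of $\mathcal F^{-1}(t)$. Then $g$ is piecewise linear, and its slope drops by $k$ at a level containing $k$ nodes. Up to slides, $g$ determines $A$.*

*Two canonical forms with connected boundary are equivalent if they have the same $M$, isomorphic hats and the same heights of parked nodes.*

*Proof.* Take a germ of a straight segment $\sigma$ with $d\mathcal F(\dot\sigma)=1$. It extends across $A$ once we slide away the nodes it would hit. Let $s$ be affine length along the levels, measured from $\sigma$. Then $(s,\mathcal F)$ is a nodal chart on $A\setminus\sigma$ with image $\{0<s<g(t)\}$, and horizontal cuts run from the nodes to its right side. The slide rule gives the slopes of $g$. Sliding the nodes of each level to its midpoint gives a model that depends only on $g$.

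For the last claim, start with corresponding segments $\sigma$ in the two hats. The hat determines the germ of $g$ at $M-\varepsilon$, and the parked heights determine the rest of $g$. The resulting isomorphism of annuli agrees with that of the hats along their common boundary. □

**Lemma 3.5.** *Let $R$ be a segment or a one-sided circle, of affine length $w$ and containing $j$ nodes. Up to slides, the hat is determined by the topology of $R$, by $w$ and $j$, and by a parity $e\in\mathbb Z/2$. If $j\geq1$, both parities give the same hat up to slides.*

*Proof.* Merge the $j$ nodes at one point of the ridge.

For a segment, use coordinates $(x,y)$ that are affine on the side $y\geq0$. The two ends are $\min(y,-y,x+ay)$ and $\min(y,-y,w-x+a'y)$. A shear changes $(a,a')$ to $(a+1,a'-1)$, so the hat depends only on $w$, $j$ and $e=a+a'$. Now apply Lemma 2.4.

For a circle, cut the hat along a segment $\sigma$ that crosses $R$ at a regular point with $dy(\dot\sigma)=1$. This gives the region
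$$|y|\leq\varepsilon,\qquad0\leq x\leq w+ey-j\max(y,0),$$
for some integer $e$. It has a horizontal cut, and its two sides are glued by $y\mapsto-y$. Changing the slope of $\sigma$ by one changes $e$ by two. Sliding a node once around $R$ bends $\sigma$ by one unit, and straightening one half of $\sigma$ then changes $e$ by one. □

# 4 Reading the canonical form from the total space

Let $B$ be a canonical form with total space $X$. Let $\alpha_1\geq\dots\geq\alpha_n$ be the heights of its parked nodes, so that $0<\alpha_i<M$. Let $j$ be the number of nodes on the ridge.

Join a parked node or a ridge node to $\partial B$ by a segment as in Lemma 3.4. Cut along the segment and insert a triangle, reversing (F3). This removes the node and gives a canonical form with the same $M$ and the same ridge length. Removing a parked node leaves the hat unchanged. On a segment ridge, inserting the triangle on the side $y\leq0$ preserves $e$.

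Repeating this, we reach a canonical form $\bar B$ without parked nodes or ridge nodes. The manifold $X$ arises from its total space $\bar X$ by $j$ blow-ups of size $M$ and blow-ups of sizes $\alpha_1,\dots,\alpha_n$.

## 4.1 Discs

Write $(\ell;\delta_1,\dots,\delta_k)$ for $\mathbb CP^2$ with a line of area $\ell$, blown up with sizes $\delta_i$.

**Lemma 4.1.** *Let $B$ be a disc in canonical form, with ridge of length $w\geq0$. Then $X$ is the blow-up, with sizes $\alpha_1,\dots,\alpha_n$, of one of the following manifolds:*

- **(A)** $(3M)$, *with* $w=0$;
- **(B)** $S^2\times S^2$ *with areas $2M+w$ and $2M$;*
- **(C)** $(3M+w;\,M+w,M,\dots,M)$, *with $m\geq0$ entries $M$ after the entry $M+w$.*

*The letter and the numbers $M,w,m,\alpha_1,\dots,\alpha_n$ determine $B$ up to equivalence.*

*Proof.* Let $w>0$. By Lemma 3.5 we may take $e\in\{0,1\}$, with $e=1$ if $j\geq1$. By Lemma 3.4, $\bar B$ is equivalent to the Delzant trapezoid
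$$\{\min(y,-y,x,w-x+ey)\geq-M\}.$$
Its total space is (B) for $e=0$, and $(3M+w;M+w)$ for $e=1$. This gives the claim with $m=j$.

Let $w=0$. By Lemma 3.4, $\bar B$ is equivalent to the polygon $\{G\geq-M\}$ with radial cuts. Let $D$ be the torus over its boundary, which is Poincaré dual to $c_1$ [Sym03, Proposition 8.2]. The complement $\bar X\setminus D$ is homotopy equivalent to the central fibre with one disc attached for each node. We may take these to be the Lagrangian discs over the radial eigenlines. So $\omega$ is exact on $\bar X\setminus D$, and $[\omega]$ is a multiple of $c_1$.

Since $\int\omega^2=2\operatorname{area}(\bar B)=M\omega(D)$, we get $[\omega]=Mc_1$. Thus $\bar X$ is a monotone del Pezzo surface (see [Sal13]), which is one of (A), (B), (C) with $w=0$. Its Euler number is the number of nodes of the star. By Theorem 2.5, $\bar X$ determines $N$ up to mutation, and hence the hat up to slides.

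In both cases the last claim follows from Lemma 3.4. □

**Theorem 4.2.** *Two nodal integral affine discs with symplectomorphic total spaces are equivalent.*

*Proof.* By Theorem 3.3 and (F2), it suffices to recover the data of Lemma 4.1 from $X$. In case (B) with $n=0$ we have $X=S^2\times S^2$, and the two areas determine $M$ and $w$. In all other cases $X$ is given by the following vector, exactly as in the toric case [Sch25, Theorem 3.25].

| | $\ell$ | $\delta_1,\dots,\delta_k$ |
|---|---|---|
| (A) | $3M$ | $\alpha_1,\dots,\alpha_n$ |
| (B) | $4M+w-\alpha_1$ | $2M+w-\alpha_1,\ 2M-\alpha_1,\ \alpha_2,\dots,\alpha_n$ |
| (C) | $3M+w$ | $M+w,\ M,\dots,M,\ \alpha_1,\dots,\alpha_n$ |

Each vector is *reduced*: $\delta_1\geq\dots\geq\delta_k$, and $\delta_1+\delta_2+\delta_3\leq\ell$ if $k\geq3$. Symplectomorphic blow-ups of $\mathbb CP^2$ have the same reduced vector [KK17, §1].

Read missing entries as zero. In all three rows
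$$M=\min\{\ell/3,\ (\ell-\delta_1)/2\}.$$
We are in case (A) exactly if $\delta_1<M$, and in case (B) exactly if $\delta_2>M$. In case (B) we have $w=\delta_1-\delta_2$ and $\alpha_1=2M-\delta_2$. In case (C) we have $w=\delta_1-M$, and $m$ is the number of $i\geq2$ with $\delta_i=M$. The remaining $\alpha_i$ are the entries smaller than $M$. □

Every base of a rational surface is a disc [LS10], so Theorem A follows from Theorem 4.2 and (F2).

## 4.2 Annuli and Möbius bands

**Theorem 4.3.** *Theorem B holds.*

*Proof.* The classes of the connected components of the boundary divisor are constant along the path given by (F2). Together with (F1), this shows that the condition is necessary. If the boundary is connected, its class is dual to $c_1$, so the condition is automatic.

For sufficiency we may assume that the bases are canonical forms. Discs are covered by Theorem 4.2. In the other cases $\bar B$ has no nodes, and $\bar X$ is an $S^2$-bundle over $T^2$ [LS10]. Its fibre lies over a segment crossing $\bar B$ and has area $2M$. The fibre class $F$ is the only class of a symplectic sphere of square zero in $X$. The exceptional classes of $X$ are $E_i$ and $F-E_i$, where the $E_i$ are the classes blown down [Bir97]. In particular $X$ determines $M$.

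Let $B$ be a Möbius band. The numbers $\min\{\omega(E_i),\omega(F-E_i)\}$ are the parked heights together with $j$ copies of $M$. The volume
$$2Mw-\tfrac12\Big(jM^2+\sum\alpha_i^2\Big)$$
then determines $w$. If $j=0$, the exceptional classes of area less than $M$ are exactly the $E_i$, and their orthogonal complement is $H_2(\bar X;\mathbb Z)$. This lattice is even exactly if $e$ is even [LMN23, Lemma 2.1]. By Lemmas 3.4 and 3.5, $X$ determines $B$ up to equivalence.

Let $B$ be an annulus, and let $D_0$ be one of its boundary tori. The function $y$ equal to $\mathcal F$ on the side of $D_0$ and to $2M-\mathcal F$ on the other side is affine on all of $B$. Let $g:[0,2M]\to\mathbb R_{>0}$ be its length function. Blowing down all nodes towards $D_0$ shows that their $y$-levels are the areas of the exceptional classes $E$ with $E\cdot D_0=1$. These levels, the value $g(0)=\omega(D_0)$ and the volume $\int g$ determine $g$. By Lemma 3.4, the pair $(X,[D_0])$ determines $B$ up to equivalence. □

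**Example 4.4.** Give the factors of $X=T^2\times S^2$ areas $a$ and $b$. Since $\chi(X)=0$, its bases have no nodes or corners, so equivalent bases are isomorphic. The annuli among them have
$$g(y)=a+k(y-b/2),\qquad0\leq y\leq b .$$
Here $k$ is even because the bundle is trivial, $|k|<2a/b$ because $g>0$, and $k$ and $-k$ give the same annulus. All these values occur, since a symplectic form on $T^2\times S^2$ is determined up to diffeomorphism by its class [LM96]. There is also one Möbius band. So $X$ has exactly $\lceil a/b\rceil+1$ inequivalent bases.

# 5 Spheres

For a sphere $B$ with simple nodes, the Leray spectral sequence identifies $f^\perp/f$ with the first cohomology of the direct image of $\Lambda B$. It identifies $[\omega]$ with the radiance obstruction of the affine structure. So the period depends only on $B$, and by (F2) it is constant along nodal tangles. To prove the converse, we view the fibres as pseudoholomorphic curves and deform them to the fibres of a holomorphic elliptic fibration.

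## 5.1 Triples

A **triple** on an oriented four-manifold consists of closed two-forms $\omega_1,\omega_2,\omega_3$ such that the matrix $(\omega_i\wedge\omega_k)$ is everywhere positive definite. There is then a unique almost complex structure $J$, tamed by $\omega_3$, whose anti-invariant two-forms are spanned by $\omega_1$ and $\omega_2$. A surface is $J$-holomorphic exactly if $\omega_1$ and $\omega_2$ vanish on it. The following statement was conjectured by Donaldson [Don06].

**Theorem 5.1** ([OAI26])**.** *On a closed connected four-manifold, let a triple be normalised so that $\big(\int\omega_i\wedge\omega_k\big)$ is a multiple of the identity. Then a smooth path of triples with constant cohomology classes joins it to a hyperkähler triple.*

Let $X$ be diffeomorphic to a K3 surface, and let $f$ be a primitive class with $f^2=0$.

**Definition 5.2.** A triple is **admissible** if $\omega_1(f)=\omega_2(f)=0$ and $f$ is not a sum of two or more classes of non-constant $J$-holomorphic spheres or tori. A **curve** is a simple $J$-holomorphic sphere or torus in class $f$.

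By Gromov compactness, admissibility is an open condition among triples with $\omega_1(f)=\omega_2(f)=0$. For such triples it follows from the condition
$$\text{no integral class of square }-2\text{ is orthogonal to both }[\omega_1]\text{ and }[\omega_2].\tag{2}$$
Indeed, we may take the summands to be simple. By adjunction and (2) they then lie in the closed forward cone of the Lorentzian space $\{[\omega_1],[\omega_2]\}^\perp$. Since $f$ is null, they are all proportional to $f$, which is primitive.

For an admissible triple, Gromov limits of curves have curves as images, and distinct curves are disjoint. By adjunction, a curve is an embedded torus, an immersed sphere with one transverse double point, or a **cuspidal** sphere, which is embedded except at one critical point.

**Lemma 5.3.** *Every sphere $B$ with simple nodes is the base of an almost toric fibration of some $(X,\omega_1)$, where $\omega_1$ belongs to an admissible triple whose curves are the fibres.*

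*Proof.* Near each node use the Tate family of elliptic curves $\mathbb C^*/z^{\mathbb Z}$, with the real part of its holomorphic symplectic form. Glue these models to $T^*B/\Lambda^*B$ along their zero sections. The result $(X,\omega_1)$ is diffeomorphic to a K3 surface [LS10]. It has a section, so $f$ is primitive.

Choose a complex structure $\mathfrak j$ on $B$ that is given by $z$ near the nodes. Use the flat connection to define $J=\mathfrak j\oplus\mathfrak j^*$ on $T^*B/\Lambda^*B$. This agrees with the complex structure of the Tate models, and $\omega_1=\operatorname{Re}\Omega$ for a $(2,0)$-form $\Omega$.

Let $x_1,x_2$ be action coordinates, and let $\Theta_k$ be the $(1,0)$-form on $B$ with real part $dx_k$. For $\phi:B\to\mathbb C$, the form $\operatorname{Re}(\phi\Omega)$ is closed exactly if
$$\operatorname{Re}(\bar\partial\phi\wedge\Theta_k+\phi\,d\Theta_k)=0,\qquad k=1,2 .$$
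Since $\Theta_1,\Theta_2$ are independent over $\mathbb R$, this is a real Cauchy–Riemann equation on the trivial line bundle over $S^2$. Near the nodes it reads $\bar\partial\phi=0$. Its index is $2$, and by the similarity principle non-zero solutions have no zeros. The constant $1$ is a solution. An independent solution $\phi$ therefore takes no real value. Put $\omega_2=\operatorname{Re}(\phi\Omega)$.

The projection is holomorphic and its fibres are irreducible and homologically non-trivial. So the Thurston–Gompf construction [Gom04, Theorem 3.1] gives a closed form $\omega_3$ taming $J$. Finally, if $f$ is a sum of holomorphic classes, positivity of intersections shows that each summand has zero intersection with $f$, and so is carried by a fibre. Hence the triple is admissible and its curves are the fibres. □

**Lemma 5.4.** *Suppose that a path of admissible triples has no cuspidal curves at its endpoints. A small perturbation by exact forms, fixing the endpoints, removes all cuspidal curves.*

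*Proof.* We adapt the transversality argument of [OZ09]. Fix a closed form $\eta$ with $\eta(f)=1$. Let $J$ be defined by the forms $\omega_i^t+d\beta_i^t+a_i\eta$ for $i=1,2$. Here $a\in\mathbb R^2$ is small, and $\beta$ is a small element of a dense Banach space of smooth paths of one-forms vanishing at the endpoints. A $J$-holomorphic sphere in class $f$ can exist only for $a=0$.

Consider the space of $(u,t,a,\beta)$ with $u:S^2\to X$ simple, $J$-holomorphic, in class $f$, and with $du(0)=0$. We claim that it is cut out transversally. Let $\zeta$ be a functional annihilating the image of the linearised equation, restricted to variations preserving $\partial u(0)=0$. Away from $0$ it is a smooth solution of the adjoint equation.

Pairing $\zeta$ with the effect of arbitrary variations of $\omega_1,\omega_2$ defines two currents $Z_1,Z_2$ supported on $C=u(S^2)$. They have smooth densities along $C\setminus\{u(0)\}$. They annihilate exact forms, so on this connected surface $Z_i$ is a constant $c_i$ times the current of integration. They also annihilate $\eta$, which is cohomologous to a form vanishing near $u(0)$. Hence $c_i=0$.

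Every variation of $J$ comes from a variation of $\omega_1,\omega_2$, so $\zeta$ is supported at $0$. Near $0$ the linearised Cauchy–Riemann equation is solvable for any right hand side, with prescribed value and prescribed complex linear derivative at $0$. So $\zeta=0$, proving the claim.

By the Sard–Smale theorem, for generic $\beta$ the solutions $(u,t,a)$ form a manifold of dimension $4+1+2-4=3$. The four-dimensional group of reparametrisations fixing $0$ acts freely on it, so it is empty. □

## 5.2 From paths of triples to nodal tangles

The next proof combines automatic transversality [HLS97] with the removal of the cokernel by closed anti-invariant forms, which is familiar from curve counting on K3 surfaces [BL00].

**Lemma 5.5.** *Consider a path of admissible triples without cuspidal curves. If the curves cover $X$ at one time, they do so at all times $t$. The space $B_t$ of curves, with the affine structure induced by $\omega_1^t$, is then a nodal integral affine sphere with $24$ simple nodes.*

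*Proof.* **Deforming curves.** Surfaces near a curve are graphs of sections $s$ of its normal bundle. They are holomorphic exactly if $s^*\omega_1=s^*\omega_2=0$. Both of these forms are always exact. The linearisation
$$s\mapsto(d\iota_s\omega_1,\ d\iota_s\omega_2)$$
is a real Cauchy–Riemann operator, which we regard as a map to pairs of exact forms. This raises its index by $2$.

For a torus the normal bundle has degree $0$. The index is $2$ and non-zero elements of the kernel have no zeros, so the operator is onto. Hence the nearby curves form a smooth torus fibration, which persists when $t$ varies. For a sphere the degree is $-2$ and the kernel vanishes. So the spheres are isolated, and by compactness there are finitely many.

The union of all curves is closed, and it is open in the connected complement of the spheres. So the curves cover $X$ if and only if one of them is a torus. The second condition is open in $t$ and the first is closed. This proves the first claim.

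**Topology near a sphere.** Let $C$ be one of the spheres. The nearby tori are embedded, so they converge to $C$ by pinching a neck at the double point, and smoothly elsewhere. Each meets a small transversal disc exactly once. This makes $B_t$ a closed surface, which is a sphere because $X$ is simply connected and the fibres are connected. Since $\chi(X)=24$, there are $24$ singular fibres.

The neck circle $\gamma$ is invariant under the monodromy around $C$, which is therefore the $m$-th power of a shear. The preimage of a small punctured disc has first homology $\mathbb Z^2\oplus\mathbb Z/m$. These preimages are cofinal with the sets $V\setminus C$, for regular neighbourhoods $V$ of $C$, and $H_1(V\setminus C)=\mathbb Z^2$. So $m=\pm1$.

**The affine structure near a sphere.** On $V$ choose primitives $\beta_1,\beta_2$ of $\omega_1,\omega_2$. Let $\gamma'$ be a cycle dual to $\gamma$, and put
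$$y=\oint_\gamma\beta_1,\qquad y'=\oint_\gamma\beta_2,\qquad x=\oint_{\gamma'}\beta_1 .$$
Then $(x,y)$ are action coordinates, with $x$ defined modulo $y\mathbb Z$. By exponential decay along necks [McS12, §4.7], we can choose $\gamma$ to be short, and $\gamma'$ to have bounded length and converge to a loop in $C$. So $y$ and $y'$ tend to $0$ at $C$. After adding a constant, $x$ tends to $0$ modulo $y\mathbb Z$.

For a non-zero infinitesimal deformation $s$ of a torus, the closed forms $\iota_s\omega_1$ and $\iota_s\omega_2$ are pointwise independent. Their classes span $H^1$, so they do not both vanish on $\gamma$. Hence $y+iy'$ is a local diffeomorphism of the punctured disc. It is continuous at the centre, so near the centre it is a branched cover of some degree $d\geq1$.

The set $\{y=0\}$ thus divides a neighbourhood into $2d$ closed sectors. On each of them, a branch of $x$ tends to $0$ along the two boundary rays and is strictly monotone along the levels of $y$. So it is continuous at the centre, and $(x,y)$ embeds the sector as a neighbourhood of $0$ in a half-plane.

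The singularity therefore consists of $2d$ half-planes glued with total shear $m=\pm1$, and it is a node exactly if $d=m=1$. In the affine Gauss–Bonnet formula [KS06, Theorem 2] it contributes $m/12+1-d$. The $24$ contributions add up to $2$, which forces $d=m=1$ for each. □

**Lemma 5.6.** *If in addition $[\omega_1^t]$ is constant modulo $f$, all $B_t$ are equivalent.*

*Proof.* It suffices to treat $t$ near a given $t_0$. Let $B^\circ$ be the complement of tiny discs around the nodes of $B_{t_0}$. The torus fibration over $B^\circ$ persists, and gives a family of affine structures on $B^\circ$ with a fixed local system. They are described by closed non-degenerate one-forms $\theta_t$ with values in this local system. The class of $\theta_t$ is determined by the restriction of $[\omega_1^t]$, so it is constant. Thus $\dot\theta_t=d\xi_t$, and the flow of $-\theta_t^{-1}\xi_t$ identifies the affine structures on a slightly smaller region.

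Surround each node of $B_{t_0}$ by a somewhat larger disc
$$U=\{|y|\leq\delta,\ 0\leq x\leq g(y)\}$$
with a horizontal cut, as in Lemma 3.4. Then $B_t$ arises from $B_{t_0}$ by replacing each $U$ with a disc $U'$ that has the same germ along its boundary. Each $U'$ contains a node, since its boundary monodromy is non-trivial. As there are $24$ nodes, it contains exactly one.

So $y$ extends to an affine function on $U'$. It has no critical points, and its levels are therefore arcs joining the two sides. Their length function has one kink and agrees with $g$ near $y=\pm\delta$, so it equals $g$. Hence $U'$ differs from $U$ by one slide. □

**Theorem 5.7.** *Two spheres $B_0,B_1$ with isometric periods are equivalent.*

*Proof.* Split all multiple nodes, and take the triples on $X_0,X_1$ given by Lemma 5.3. Perturb each $\omega_2$ slightly, through admissible triples, so that its class is generic in $f^\perp\otimes\mathbb R$. Then (2) holds. Next apply the Gram–Schmidt process to the classes, keeping $\omega_1$ fixed. This normalises the triple without changing $J$. Theorem 5.1 now gives paths to hyperkähler triples, which are admissible by (2).

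Each $H^2(X_i;\mathbb Z)$ is the orthogonal sum of a hyperbolic plane and $f^\perp/f$. So the isometry of periods lifts to an identification of these lattices matching the fibre classes. Let $(\kappa_1^i,\kappa_2^i,\kappa_3^i)$ be the classes of the two hyperkähler triples. Modulo $f$, the classes $\kappa_1^0$ and $\kappa_1^1$ equal the same class $\kappa$.

Modulo $f$, the classes $\kappa_2^i$ lie on the two-sheeted hyperboloid of vectors orthogonal to $\kappa$ with square $\kappa^2$. Changing the sign of $\omega_2$ does not change $J$, so we may assume that they lie on the same sheet. The classes of square $-2$ in $f^\perp/f$ that are orthogonal to $\kappa$ define a locally finite set of walls in this hyperbolic space. The reflections in the walls fix $\kappa$ and act transitively on the chambers. After changing the isometry, both classes therefore lie in one open chamber. Join them by a path in it.

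Lift this to a path $(\kappa_1^t,\kappa_2^t)$ in $f^\perp\otimes\mathbb R$, with $\kappa_1^t\equiv\kappa$ modulo $f$. We are free to add multiples of $f$ to both classes. For a class $r$ with $r^2=-2$ and $r\cdot f\neq0$, being orthogonal to both is a condition of codimension two on these multiples. So we can arrange (2) along the whole path. Complete it to a path of orthogonal frames of equal norms with $\kappa_3^t\cdot f>0$.

By Yau's theorem, surjectivity of the period map and the Torelli theorem [Huy16, Chapter 7], this path lifts to a path of hyperkähler triples on $X_0$. Its endpoint is identified with the hyperkähler triple on $X_1$ by a diffeomorphism that matches the fibre classes.

Concatenating, we have joined the triples of $B_0$ and $B_1$ by admissible triples along which $[\omega_1]$ is constant modulo $f$. Lemmas 5.4, 5.5 and 5.6 finish the proof. □

# 6 Some open questions

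## 6.1 The projective plane

*Question* 6.1. Are any two almost toric bases of a symplectic Enriques surface equivalent?

This is the one type of base that we do not classify. Passing to the double cover suggests looking for a version of Theorem 5.1 that respects a free involution.

## 6.2 Finer equivalence relations

Our canonical form begins by trading all corners. Li, Min and Ning [LMN22] ask for an equivalence relation on almost toric fibrations that corresponds to their boundary divisors.

*Question* 6.2. Are two discs connected by slides alone whenever their total spaces are symplectomorphic by a map matching the boundary divisors?

As in [Sch25], the path in Theorem A ends at a fibration with base $B_1$. By (F1), it agrees with $\pi_1$ away from the nodes only after a symplectomorphism.

*Question* 6.3. Is the space of almost toric fibrations of a fixed rational surface path connected?
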